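\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{adjagain}{Theorem~\ref{thm:adj}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\As}{\mathcal{A}_s}
\newcommand{\Merge}{\textsc{Merge}}

\title{A simple deterministic algorithm for dynamic\\ Maximal Independent Set in $O(m^{3/5})$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Maximal Independent Set (MIS) is easy to compute in a static graph. Its cost under edge insertions and deletions is not yet understood when the updates may depend on the solution being maintained.

For a graph with $m$ edges and maximum degree $\Delta$, Gupta and Khan [2018] gave a deterministic algorithm with $O(\min\{\Delta,m^{2/3}\})$ amortized update time, and this has remained the best deterministic bound. Chen, Fan and Zhang [2026] recently obtained $\widetilde O(m^{5/8})$ with a randomized algorithm that works against an adaptive adversary. We improve on both with a \emph{deterministic} algorithm whose amortized update time is $O(\min\{\Delta,m^{3/5}\})$.

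The algorithm uses only counters, lists and adjacency tests, and its analysis consists of a few counting arguments.
\end{abstract}

\section{Introduction}
A dynamic graph algorithm keeps the solution of a problem up to date while the graph changes, spending much less time per change than a fresh computation would. The time required can depend heavily on how the changes are chosen. An \emph{oblivious} adversary fixes them in advance, whereas an \emph{adaptive} adversary sees each solution before choosing the next change. The guarantees of a deterministic algorithm hold against both.

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices, $m$ edges and maximum degree $\Delta$. A set $\M\subseteq V$ is \emph{independent} if it contains no two adjacent vertices. It is a \emph{Maximal Independent Set} (MIS) if, in addition, every vertex outside $\M$ has a neighbour in $\M$. An \emph{update} inserts or deletes one edge, and an \emph{adjustment} is the entry of a vertex into $\M$ or its exit from $\M$. One update can force $\Omega(n)$ adjustments~\cite{AOSS18}, so explicit maintenance of an MIS is studied with amortized bounds.

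\subsection*{Fully Dynamic Maximal Independent Set}
Following the distributed algorithm of Censor-Hillel et al.~\cite{CHK16}, Assadi et al.~\cite{AOSS18} gave a deterministic algorithm with $O(\min\{\Delta,m^{3/4}\})$ amortized update time. Gupta and Khan~\cite{GK18} lowered this to $O(\min\{\Delta,m^{2/3}\})$, and Du and Zhang~\cite{DZ18} independently obtained $O(m^{2/3}\sqrt{\log m})$. A later algorithm of Gupta, Khan and Surendra~\cite{GKS26} also takes $O(m^{2/3})$ time.

Against an oblivious adversary, randomization gives much better bounds~\cite{DZ18,AOSS19}, down to polylogarithmic time~\cite{BDHSS19,CZ19}. Such bounds are unlikely against an adaptive adversary. Bernstein et al.~\cite{BBFKS26} showed that, under the combinatorial Boolean matrix multiplication hypothesis, combinatorial algorithms then need $n^{1-o(1)}$ amortized time, and hence $m^{1/2-o(1)}$. The first polynomial improvement over $m^{2/3}$ in this setting is the recent randomized algorithm of Chen, Fan and Zhang~\cite{CFZ26}, with $\widetilde O(m^{5/8})$ amortized update time. We lower the exponent further and remove the randomization.

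\begin{theorem}[Fully dynamic MIS]\label{thm:main}
Let $G$ be a graph on $n$ vertices that starts with no edges and undergoes edge insertions and deletions. After $O(n)$ initialization time, a deterministic algorithm maintains an MIS of $G$ explicitly in $O(\min\{\Delta,m^{3/5}\})$ amortized time per update.
\end{theorem}

Here $m$ is the current number of edges and $\Delta$ is the largest degree reached during the sequence. Precisely, a sequence of updates takes $O(\sum_i\min\{\Delta,m_i^{3/5}\})$ time, where $m_i$ is the larger of the numbers of edges just before and just after the $i$th update. Neither $m$ nor $\Delta$ has to be known in advance. The update time is $o(n)$ whenever $m=o(n^{5/3})$. The earlier bounds gave this up to about $n^{3/2}$ edges deterministically, and $n^{8/5}$ edges with randomization against an adaptive adversary.

\medskip\noindent
\textbf{Remark:} An isolated vertex can be inserted or deleted in $O(1)$ time, and any other vertex update can be treated as a sequence of edge updates. The algorithm makes $O(m^{2/5})$ amortized adjustments per update, so it does not match the $O(1)$ adjustments of~\cite{AOSS18}.

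\medskip
With different parameters, the same algorithm does achieve $O(1)$ adjustments, at the older update time.

\begin{theorem}[Constant adjustments]\label{thm:adj}
In the setting of Theorem~\ref{thm:main}, a deterministic algorithm maintains an MIS in $O(\min\{\Delta,m^{2/3}\})$ amortized time and with $O(1)$ amortized adjustments per update.
\end{theorem}

This pair of bounds is already stated in Theorem~1.1 of the preprint~\cite{GK18}. We include a proof because the argument given there bounds only the time.

\section{Overview}
We write $N(v)$ for the set of neighbours of $v$, $\deg(v)$ for its degree, and $\M$ for the maintained MIS. In this informal section $t\approx m^{1/5}$ and constant factors are ignored, so the target update time is $t^3$.

The algorithm of Gupta and Khan~\cite{GK18} splits the vertices by degree into \emph{light} and \emph{heavy} ones. It maintains an MIS of the light vertices using counters, and extends it to the heavy vertices from scratch after each update. With degree threshold $t^3$ there are $t^2$ heavy vertices, so the extension costs $t^4$. This is a factor $t$ too much.

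We keep the recomputation, but run it on a \emph{sparse} graph. Suppose that a heavy vertex is about to join $\M$ and has at least $t$ heavy neighbours that have not yet been set aside. We make it an \emph{anchor}, which stays in $\M$ over subsequent updates, and we set aside exactly $t$ of these neighbours as its \emph{wards}. Every other heavy vertex that joins $\M$ has fewer than $t$ heavy neighbours left to inform, so the recomputation costs $t^2\cdot t=t^3$. The choice of exactly $t$ wards serves two purposes. There are at most $t^2/t=t$ anchors. Also, when an update destroys an anchor, only $t$ vertices have to be put back, at a cost of $t^2$ each.

Light vertices must now respect the anchors, although an anchor may have too many light neighbours to inform them all. We therefore keep a \emph{base} $B\subseteq\M$ of light vertices, which only shrinks during a \emph{round} of updates. The light vertices that are neither in $B$ nor adjacent to it form the \emph{pool} $U$. An anchor informs only the pool and the heavy vertices. A vertex entering the pool tests itself against the anchors and against the few light vertices chosen during the round. This is affordable as long as $|U|\le t^3$.

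Once the pool exceeds this size, it contains $t$ independent vertices, since the graph has only $t^5$ edges. We add these to the base, discard all anchors and start a new round, at a cost of $t^4$. An update removes at most two vertices from the base. Hence a round lasts $\Omega(t)$ updates on average, and this cost too is $t^3$ per update.

Several ingredients come from earlier work. The counters are those of Assadi et al.~\cite{AOSS18}, and the recomputed heavy layer is that of Gupta and Khan~\cite{GK18}. The closest work is that of Chen, Fan and Zhang~\cite{CFZ26}, who also let heavy vertices keep light vertices out of $\M$ and collect such light vertices in a \emph{candidate set}. Our pool plays that role. They certify by random sampling that candidates have a neighbour in $\M$, whereas we have so few anchors that exact counts can be kept. Testing against a short list of recent members of $\M$ is used in~\cite{GKS26,KK26}. Sparsifying a graph by removing the neighbours of a few members of $\M$ underlies the randomized algorithms of~\cite{AOSS19,BDHSS19,CZ19}. What we add is the sparsification by anchors with a fixed number of wards, together with the rounds that pay for it.

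\section{Dynamic MIS}
We work on a word RAM and store sets as doubly linked lists with sizes and membership flags. A table indexed by pairs of vertices points to the record of each edge, so that an edge can be tested for, inserted or deleted in $O(1)$ time. This table need not be initialized~\cite[Exercise~2.12]{AHU74}. Replacing it by balanced search trees brings the space down to $O(n+m)$, at the cost of a factor $O(\log n)$ in time.

\subsection{Simple dynamic algorithm $\As$~\cite{AOSS18}}
In the algorithm $\As$, each vertex counts its neighbours in $\M$. A vertex that enters or leaves $\M$ updates the counters of its neighbours, and a vertex whose counter reaches zero enters $\M$. An update forces $O(1)$ exits, and each entry can be charged to an earlier exit, which gives $O(\Delta)$ amortized time. Our base is maintained in this way, except that entries are postponed. The version of the charging argument that we need is proved in Lemma~\ref{lem:base}.

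\subsection{Phases}
As in~\cite{AOSS18,GK18}, we follow the changing value of $m$ by periodic rebuilding. A \emph{phase} that starts with $m_0$ edges has parameter $\mu=\max\{m_0,1\}$ and consists of the next $\lceil\mu/2\rceil\le\mu$ updates. It is initialized when its first update arrives.

Let $G^*$ be the graph of all edges present at some time during the phase. It has at most $2\mu$ edges. Its non-isolated vertices are called \emph{relevant}, and there are at most $4\mu$ of them. The parameters $\mu'$ and $\mu$ of two consecutive phases satisfy $\mu'/3\le\mu\le2\mu'$.

\begin{lemma}\label{lem:phases}
Fix $\gamma\in[0,1]$. If every phase, complete or not, has cost $O(\mu\min\{\Delta,\mu^\gamma\})$, then the total cost is $O(\sum_i\min\{\Delta,m_i^\gamma\})$.
\end{lemma}
\begin{proof}
The first phase has $\mu=1$ and costs $O(1)$. Charge every later phase equally to the $\lceil\mu'/2\rceil$ updates of the preceding phase. Each of those updates has $m_i\ge\mu'/2$. Since $\mu\le2\mu'$, it is charged $O(\min\{\Delta,m_i^\gamma\})$.
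\end{proof}

\subsection{Independent subsets of large sets}
The following is the usual greedy proof of Tur\'an's bound.

\begin{lemma}\label{lem:turan}
Let $G$ have at most $2\mu$ edges, and let $d$ and $t$ be positive integers with $\mu\le d^2t$. Let $U$ be a set of at least $4dt$ vertices, and let $J$ consist of the vertices of $U$ of degree less than $2d$. Then every maximal independent subset of $J$ has at least $t$ vertices.
\end{lemma}
\begin{proof}
At most $4\mu/(2d)\le2dt$ vertices have degree $2d$ or more, so $|J|\ge2dt$. Every vertex of $J$ belongs to the subset or is adjacent to it. Each member of the subset accounts in this way for at most $2d$ vertices.
\end{proof}

\section{Improved algorithm for Fully Dynamic MIS}\label{sec:main}
Fix a phase and let $t=\lceil\mu^{1/5}\rceil$, so that $\mu\le t^5\le32\mu$. A vertex is \emph{heavy} if its degree has exceeded $t^3$ at some time in the phase so far, and \emph{light} otherwise. We denote these sets by $V_H$ and $V_L$. The degrees in $G^*$ sum to at most $4t^5$, and therefore
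\[
|V_H|\le4t^2 .
\]

The solution is a union $\M=B\cup S\cup X$ of three disjoint sets. The \emph{base} $B$ consists of light vertices. The small set $S$ may contain vertices of both kinds, and its heavy members are called \emph{anchors}. The set $X$ consists of heavy vertices and is recomputed after every update. We also maintain the following.
\begin{itemize}
\item The counter $b(v)=|N(v)\cap B|$ for every vertex $v$.
\item The \emph{pool} $U=\{u\in V_L\setminus B: b(u)=0\}$.
\item The counter $s(v)=|N(v)\cap S|$, only for $v\in U\cup V_H$.
\item A set $W(a)$ of \emph{wards} for every anchor $a$, and the set $F$ of all heavy vertices that are not wards.
\item The list $N_F(v)=N(v)\cap F$ for every heavy vertex $v$.
\end{itemize}
A vertex $v\in(U\cup V_H)\setminus S$ is \emph{exposed} if $b(v)=s(v)=0$. Thus the exposed vertices are exactly the vertices of $G$ that are neither in $B\cup S$ nor adjacent to it. The algorithm preserves three invariants.
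\begin{enumerate}[label=(I\arabic*)]
\item $B\subseteq V_L$, $S\subseteq U\cup V_H$, and $B\cup S$ is independent.
\item $S$ contains at most $t$ light vertices.
\item For each anchor $a$, the set $W(a)$ consists of exactly $t$ heavy neighbours of $a$. These sets are pairwise disjoint.
\end{enumerate}

\subsection{Algorithm}
A phase is initialized by classifying the vertices according to their current degrees and taking $B$ to be a greedy MIS of the subgraph induced by $V_L$. Then $U=S=X=\emptyset$ and $F=V_H$.

The following procedure enlarges the base and discards all anchors. It leaves $U=S=\emptyset$.

\medskip\noindent
\textbf{Procedure} \Merge.
\begin{enumerate}[label=(\alph*)]
\item If $|S\cap V_L|=t$, let $J=S\cap V_L$. Otherwise let $J=\{u\in U:\deg(u)<2t^2\}$.
\item Empty $S$, discard all ward sets, and set all counters $s(\cdot)$ to zero. Set $F=V_H$ and rebuild the lists $N_F(\cdot)$.
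\item Scan $J$, and then the rest of $U$. Add to $B$ each vertex that is still in $U$ when it is scanned.
\end{enumerate}

Insertions and deletions are handled in the same way.

\medskip\noindent
\textbf{Update of an edge $(x,y)$.}
\begin{enumerate}
\item Empty $X$. Remove each of $x$ and $y$ from $B$ or $S$ if it belongs there. The wards of a removed anchor return to $F$.
\item Insert or delete the edge. If both endpoints are heavy, correct $N_F(x)$ and $N_F(y)$. If a light endpoint now has degree greater than $t^3$, declare it heavy and drop it from $U$.
\item If a vertex was just declared heavy, or if $|U|\ge4t^3$, call \Merge. Otherwise scan $U$, and add to $S$ each vertex that is exposed when it is scanned. As soon as $|S\cap V_L|=t$, stop this scan and call \Merge.
\item Scan $V_H$. If the scanned vertex $v$ is exposed and $|N_F(v)|\ge t$, add $v$ to $S$, let $W(v)$ be any $t$ vertices of $N_F(v)$, and remove these from $F$.
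\item Unmark all heavy vertices, and scan the exposed ones. If the scanned vertex $v$ is unmarked, add it to $X$ and mark all vertices of $N_F(v)$.
\end{enumerate}

\subsubsection*{Implementation Details}
Apart from step (b) of \Merge, the sets $B$ and $S$ change one vertex at a time, and the stored information is corrected immediately as follows.

When a vertex $u$ enters or leaves $B$, we traverse its adjacency list and correct the counters $b(\cdot)$ and the pool. This takes $O(1+\deg(u))=O(t^3)$ time, because $u$ is light. In addition, each vertex that enters the pool computes its counter $s(\cdot)$ by one adjacency test with every member of $S$, in $O(1+|S|)$ time.

When a vertex $v$ enters or leaves $S$, we test it for adjacency with every vertex of $U\cup V_H$ and correct the counters $s(\cdot)$. If $v$ is heavy, then $t$ wards also leave or enter $F$. Each ward $w$ is tested against every heavy vertex $z$, and is deleted from or inserted into $N_F(z)$ if the two are adjacent. Its position in that list is kept in the record of the edge $(z,w)$. The whole operation takes $O(1+|U|+t|V_H|)$ time. In particular, the adjacency list of a heavy vertex is never traversed during an update.

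Finally, we keep a list of the vertices that were non-isolated at the start of the phase or have since been an endpoint of an update. At the end of the phase these are its relevant vertices. All other vertices are isolated, light and in $B$, and the next initialization does not touch them. Since consecutive phases have comparable parameters, an initialization takes $O(\mu)$ time.

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
The algorithm preserves (I1)--(I3). After every update:
\begin{enumerate}[label=(\roman*)]
\item $|U|<4t^3$ and $|S\cap V_L|<t$;
\item every exposed vertex lies in $F$ and has fewer than $t$ neighbours in $F$;
\item $\M=B\cup S\cup X$ is an MIS of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The invariants and (i) hold after initialization. Assume that they hold before an update.

The removals in Step~1 preserve the invariants, and afterwards neither $x$ nor $y$ is in $B\cup S$. Hence the change of the edge in Step~2 affects no counter, creates no edge inside $B\cup S$, and deletes no edge between an anchor and its ward. A vertex declared heavy is not in $B\cup S$. Its list and counter $s(\cdot)$ are set by the call to \Merge\ that follows at once.

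\Merge\ empties $S$ before it adds to $B$, and it adds only vertices of the current pool. Steps~3 and~4 add only exposed vertices to $S$. So (I1) is preserved. Invariant (I2) holds because $|S\cap V_L|<t$ before Step~3, and \Merge\ is called as soon as this number reaches $t$. Invariant (I3) holds because new wards are taken from $N_F(v)$ and then leave $F$.

If Step~3 calls \Merge, it ends with $U=S=\emptyset$. Otherwise it ends with $|U|<4t^3$ and $|S\cap V_L|<t$. Later steps change neither quantity, which proves (i).

No light vertex is exposed after Step~3. This is clear if $U=\emptyset$. Otherwise $S$ only grew during the scan, so a vertex exposed at its end was exposed when scanned, and would have been added to $S$. During Step~4, $S$ only grows and $F$ only shrinks. Thus a vertex $v$ that is exposed after Step~4 is heavy and was exposed when Step~4 scanned it. It was not made an anchor, so $|N_F(v)|<t$ at that time and afterwards. Moreover $v$ is not a ward, because a ward has a neighbour in $S$. This proves (ii).

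By (ii), the list $N_F(v)$ of an exposed vertex $v$ contains all its exposed neighbours. Step~5 is therefore the greedy algorithm on the subgraph induced by the exposed vertices, and $X$ is an MIS of that subgraph. No exposed vertex is adjacent to the independent set $B\cup S$, and every other vertex is in $B\cup S$ or adjacent to it. This proves (iii).
\end{proof}

\subsection{Analysis}
We first bound the sizes of $S$ and $U$, then the number of changes to $B$, and from this the number of calls to \Merge. All counts refer to one phase after its initialization.

\begin{lemma}\label{lem:sizes}
At all times $|S|\le5t$ and $|U|\le8t^3$.
\end{lemma}
\begin{proof}
By (I3) there are at most $|V_H|/t\le4t$ anchors, and by (I2) at most $t$ other members of $S$. The pool has fewer than $4t^3$ vertices before an update, and it grows only in Step~1. That step removes at most two vertices from $B$, and each removal brings at most $t^3+1$ vertices into the pool.
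\end{proof}

\begin{lemma}\label{lem:base}
There are at most $2\mu$ removals from $B$ and at most $6\mu$ additions to $B$.
\end{lemma}
\begin{proof}
Removals occur only in Step~1, at most two per update. A vertex that is not relevant stays in $B$ throughout the phase. Each addition is thus either the first addition of one of the at most $4\mu$ relevant vertices, or it can be matched with the latest removal of the same vertex.
\end{proof}

\begin{lemma}\label{lem:merges}
\Merge\ is called at most $10t^4$ times.
\end{lemma}
\begin{proof}
At most $4t^2$ calls follow the declaration of a heavy vertex. We claim that every other call adds at least $t$ vertices to $B$. At the start of step (c) we have $J\subseteq U$, and a vertex leaves $U$ only when it or one of its neighbours is added to $B$. Hence the scan of $J$ adds a maximal independent subset of $J$.

If $|S\cap V_L|=t$ at the time of the call, then $J$ is independent and all its $t$ vertices are added. Otherwise $|U|\ge4t^3$, and Lemma~\ref{lem:turan} with $d=t^2$ shows that at least $t$ vertices are added. This proves the claim. By Lemma~\ref{lem:base}, there are at most $6\mu/t\le6t^4$ such calls.
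\end{proof}

\begin{lemma}\label{lem:time}
A phase, complete or not, takes $O(t^8)=O(\mu t^3)$ time.
\end{lemma}
\begin{proof}
Initialization takes $O(\mu)$ time. The calls to \Merge\ cut the rest of the phase into at most $10t^4+1$ \emph{rounds}, each starting with $U=S=\emptyset$. We divide the work into five parts and use Lemma~\ref{lem:sizes} throughout.
\begin{enumerate}
\item \emph{Changes to $B$.} There are $O(\mu)$ of them by Lemma~\ref{lem:base}. Each costs $O(t^3)$, not counting the work in part~2.

\item \emph{Computing $s(\cdot)$ for vertices entering the pool.} Within a round no counter $b(\cdot)$ increases and no vertex is added to $B$. A vertex can therefore leave the pool only by being declared heavy, and this ends the round before any further vertex enters. So there are at most $8t^3$ entries into the pool per round. Each costs $O(t)$, for a total of $O(t^4)$ per round.

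\item \emph{Single changes to $S$.} Step~1 makes at most $2\mu$ removals in total, and at most $5t$ vertices are in $S$ when a round ends. The number of additions is thus at most $2\mu+5t(10t^4+1)=O(t^5)$. Each addition or removal costs $O(1+|U|+t|V_H|)=O(t^3)$.

\item \emph{Calls to \Merge.} Apart from the additions to $B$ counted in part~1, a call takes $O(t+|U|+|V_H|^2)=O(t^4)$ time.

\item \emph{The rest of each update.} Emptying $X$, changing the edge, and the scans in Steps~3 and~4 take $O(1+|U|+|V_H|)=O(t^3)$ time. By Lemma~\ref{lem:correct}(ii), Step~5 takes $O(t)$ time per heavy vertex, which is $O(t^3)$ in all.
\end{enumerate}
There are at most $t^5$ updates and $O(t^4)$ rounds, so each part contributes $O(t^8)$.
\end{proof}

\subsubsection*{Graphs of small degree}
One modification gives the bound in terms of $\Delta$. Whenever $V_H$ is empty after Step~2, we replace Steps~3--5 by a single scan of $U$, which adds to $B$ each vertex still in $U$ when scanned. This is essentially the algorithm $\As$. Heavy vertices stay heavy, so the modification applies to an initial segment of the phase.

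After each update of this segment we have $U=S=X=\emptyset$, and $B$ is an MIS of $G$. This is a state from which the unmodified algorithm can start. The proof of Lemma~\ref{lem:base} is unaffected. Since $S$ is empty, each change to $B$ costs $O(\min\{\Delta,t^3\})$, including all the resulting work on the pool. The segment therefore takes $O(\mu\min\{\Delta,t^3\})$ time.

If the segment is not the whole phase, then some vertex is heavy and so $\Delta>t^3$. The proof of Lemma~\ref{lem:time}, with the first round starting at the end of the segment, bounds the remaining time by $O(\mu t^3)$. In both cases the phase takes $O(\mu\min\{\Delta,\mu^{3/5}\})$ time. Lemmas~\ref{lem:phases} and~\ref{lem:correct} now give the main result.

\begin{mainagain}[Fully dynamic MIS]
Let $G$ be a graph on $n$ vertices that starts with no edges and undergoes edge insertions and deletions. After $O(n)$ initialization time, a deterministic algorithm maintains an MIS of $G$ explicitly in $O(\min\{\Delta,m^{3/5}\})$ amortized time per update.
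\end{mainagain}

\noindent
\textbf{Note:} The sets $B$ and $S$ undergo $O(\mu)$ changes per phase, while $X$ undergoes $O(|V_H|)=O(t^2)$ changes per update. This gives the $O(m^{2/5})$ amortized adjustments mentioned in the introduction.

\section{MIS with constant adjustments}
Only the recomputation of $X$ causes many adjustments. We can dispense with $X$ if there are so few heavy vertices that all of them fit into $S$. Let $t=\lceil\mu^{1/3}\rceil$, so that $\mu\le t^3\le8\mu$, and change the algorithm of Section~\ref{sec:main} as follows.
\begin{itemize}
\item The degree threshold for heavy vertices is $t^2$. Hence $|V_H|\le4t$.
\item The size threshold for the pool in Step~3 is $4t^2$, and the degree threshold in step (a) of \Merge\ is $2t$.
\item There are no wards and no lists $N_F(\cdot)$. Step~4 adds to $S$ every heavy vertex that is exposed when scanned, and Step~5 is omitted.
\end{itemize}

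\subsubsection*{Analysis}
The proof of Lemma~\ref{lem:correct} shows that (I1) and (I2) are preserved, and that $|U|<4t^2$ and $|S\cap V_L|<t$ after each update. It also shows that no vertex is exposed after Step~4. Hence $\M=B\cup S$ is an MIS.

We have $|S|\le t+|V_H|\le5t$, and $|U|\le8t^2$ as in Lemma~\ref{lem:sizes}. Lemma~\ref{lem:base} is unchanged. The proof of Lemma~\ref{lem:merges}, now using Lemma~\ref{lem:turan} with $d=t$, bounds the number of calls to \Merge\ by $4t+6\mu/t\le10t^2$. Consequently there are at most $2\mu+5t(10t^2+1)=O(\mu)$ additions to $S$, and no more removals than additions. Counting also the initialization and the changes to $B$, a phase makes $O(\mu)$ adjustments.

For the time, we go through the five parts in the proof of Lemma~\ref{lem:time}. Each of the $O(\mu)$ changes to $B$ or $S$ costs $O(t^2)$. The entries into the pool cost $O(t^3)$ in each of the $O(t^2)$ rounds. The rest of a call to \Merge, and the rest of an update, cost $O(t^2)$ each. The total is $O(t^5)=O(\mu t^2)$. The modification for small degrees applies with $t^2$ in place of $t^3$, and reduces this to $O(\mu\min\{\Delta,\mu^{2/3}\})$. It remains to apply Lemma~\ref{lem:phases}, with $\gamma=2/3$ for the time and $\gamma=0$ for the adjustments.

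\begin{adjagain}[Constant adjustments]
In the setting of Theorem~\ref{thm:main}, a deterministic algorithm maintains an MIS in $O(\min\{\Delta,m^{2/3}\})$ amortized time and with $O(1)$ amortized adjustments per update.
\end{adjagain}

\section{Conclusion}
We have shown that an MIS can be maintained deterministically in $O(\min\{\Delta,m^{3/5}\})$ amortized time per update. This improves both the best deterministic bound and the best randomized bound against an adaptive adversary.

The $O(\min\{\Delta,\sqrt m\})$ bound that Gupta and Khan~\cite{GK18} asked for remains open. It would match the conditional lower bound of~\cite{BBFKS26} for combinatorial algorithms. Retuning our parameters does not reach it. If both the degree threshold and the pool size are $D$, then a round is only guaranteed to gain about $D^2/m$ base vertices, while restoring the lists of the heavy vertices costs $(m/D)^2$. The resulting bound $D+m^3/D^4$ is smallest at $D=m^{3/5}$. A faster algorithm along these lines would have to reuse the sparsified heavy graph from one round to the next. It would also be interesting to know whether $O(1)$ amortized adjustments can be combined with an update time polynomially below $m^{2/3}$ against an adaptive adversary.

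\end{document}
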